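\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{{\mathbb R}}
\newcommand{\Sm}{{\mathbb S}}
\newcommand{\Hd}{\dot{\mathcal H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathbf K}
\newcommand{\D}{\mathbf D}
\newcommand{\T}{\mathbf T}

\begin{document}
\title{Sharp rigidity of non-radiative solutions to 3D semilinear wave equations\footnote{MSC classes: 35L05, 35L71.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study solutions to $\partial_t^2u-\Delta u=\pm|u|^{p-1}u$ in three space dimensions which leave no energy outside a light cone as $t\to\pm\infty$. For $3<p<5$, Shen proved that radial solutions of this kind are stationary if their data lie in the critical Sobolev space. We replace this assumption by an explicit bound on the tail of the data, with a constant that is optimal in the focusing case, and we classify the focusing solutions at the threshold. In the defocusing case we remove radial symmetry: if $3<p\leq5$, a solution with no radiation in $\{|x|>|t|\}$ is zero as soon as the low frequency tail of its data is small in a critical Besov norm. For $p=5$ all finite-energy data satisfy this condition. For $p<5$ the condition cannot be dropped, since we construct nonzero non-radiative solutions with arbitrarily small energy.
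\end{abstract}

\section{Introduction and Main Results}

\subsection{Background and topics}

We consider real-valued solutions to
\[
 \left\{\begin{array}{l}\partial_t^2u-\Delta u=\zeta|u|^{p-1}u,\quad (x,t)\in\Rm^3\times\Rm;\\ (u,u_t)|_{t=0}=(u_0,u_1),\end{array}\right.\qquad (CP)
\]
where $3<p\leq5$, and $\zeta=1$ (focusing) or $\zeta=-1$ (defocusing). Throughout,
\[
 \beta=\frac2{p-1},\quad s_p=\frac32-\beta,\quad \gamma=\beta(1-\beta),\quad c_p=\gamma^{\frac1{p-1}},\quad \Hd^s=\dot H^s(\Rm^3)\times\dot H^{s-1}(\Rm^3).
\]
A nonzero free wave of finite energy keeps a positive amount of energy in $\{|x|>|t|\}$ in at least one time direction. The channel of energy method depends on knowing which nonlinear waves fail to do so.

\paragraph{Energy critical equation} For $p=5$, Duyckaerts, Kenig and Merle \cite{dkm} showed that the radial non-radiative solutions of the focusing equation are stationary. Radial solutions in other dimensions are treated in \cite{dkm2,cdkm}, and Baskin and S\'a Barreto \cite{bsb} proved a support theorem for radial radiation fields of the defocusing equation. Without symmetry, C\^ote and Laurent \cite{cl} described the weakly non-radiative solutions of small energy.

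\paragraph{Energy subcritical equation} The starting point of this work is Shen's paper \cite{shen}, which deals with $3<p<5$. Its main theorem states that a radial weakly non-radiative solution with data in $\Hd^1\cap\Hd^{s_p}$ is a stationary solution asymptotic to $C/|x|$. In particular, a radial solution with such data and no radiation in $\{|x|>|t|\}$ vanishes. The same paper gives weakly non-radiative solutions outside $\Hd^{s_p}$, namely $c_p|x|^{-\beta}$ in the focusing case and self-similar solutions in the defocusing case. All these examples have infinite energy near the origin. They therefore leave open whether the vanishing result needs the critical Sobolev space.

\paragraph{Unique continuation from infinity} The closest result for large non-radial solutions is due to Alexakis and Shao \cite{as}. They proved that a $C^2$ solution to the defocusing equation with $p\geq3$ vanishes in $\{|x|>|t|\}$ if the solution and certain weighted derivatives are $O\big([(1+|x|-t)(1+|x|+t)]^{-1-\eps}\big)$ there. This requires $u_0=O(|x|^{-2-2\eps})$, which is much faster than the decay $1/|x|$ typical of weakly non-radiative solutions.

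\paragraph{Topics of this work} We examine the two hypotheses of \cite{shen}, the critical Sobolev space and radial symmetry. We find the exact size of tail at which the classification of \cite{shen} stops being true in the focusing case. In the defocusing case we show that the vanishing result needs no symmetry, and that it is false in the energy space when $p<5$.

\subsection{Exterior and non-radiative solutions}

For $R\geq0$ let $\Omega_R=\{(x,t):|x|>|t|+R\}$, and let $\chi_R$ be its characteristic function. We write $\mathbf S_L(u_0,u_1)$ for the free wave with data $(u_0,u_1)$, and $\D F$ for the solution to $(\partial_t^2-\Delta)v=F$ with zero data. The following notions are those of \cite{shen}.

\begin{definition}
Let $(u_0,u_1)\in\Hd^1$. A function $u$ on $\Omega_R$ is an exterior solution to (CP) if $\chi_Ru\in L_{loc}^{2p/(p-3)}(\Rm;L^{2p}(\Rm^3))$ and
\begin{equation}\label{duhamel}
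 u=\mathbf S_L(u_0,u_1)+\D\big(\zeta\chi_R|u|^{p-1}u\big)\quad\hbox{in }\Omega_R.
\end{equation}
It is $R$-weakly non-radiative if in addition
\[
 \lim_{t\to\pm\infty}\int_{|x|>|t|+R}|\nabla_{x,t}u(x,t)|^2dx=0.
\]
When $R=0$ we simply say non-radiative.
\end{definition}

An exterior solution is uniquely determined by its data on $\{|x|>R\}$.

For $3<p<5$ and $C\in\Rm$, let $U_C^\pm$ be the radial solution to $-\Delta U=\pm|U|^{p-1}U$ with $|x|U(x)\to C$ at infinity. By \cite{shen}, $U_C^+$ is defined for all $x\neq0$ and is not in $\dot H^1$ unless $C=0$. For $C\neq0$, the solution $U_C^-$ blows up at $|x|=|C|^{\frac{p-1}{p-3}}R_-$, where $R_->0$ depends only on $p$.

\subsection{Main results}

We measure the tail of the data by two scale-invariant quantities. The first one uses the Littlewood--Paley projections $P_N$, $N\in2^{\mathbb Z}$. The second one is defined for radial data and $p<5$, and does not depend on $R$:
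\begin{align*}
 \Lambda(u_0,u_1)&=\limsup_{N\to0}\|P_N(u_0,u_1)\|_{\Hd^{s_p}},\\
 \ell(u_0,u_1)&=\limsup_{r\to\infty}\,r^{\beta}\left(|u_0(r)|+\frac1r\left|\int_R^r\rho\,u_1(\rho)\,d\rho\right|\right).
\end{align*}
We have $\ell\lesssim\Lambda$ by Lemma \ref{tails}. Thus both quantities vanish on $\Hd^{s_p}$, and more generally on $\dot B^{s_p}_{2,j}\times\dot B^{s_p-1}_{2,j}$ for $j<\infty$. Neither of them restricts the size of the data on bounded sets.

\paragraph{Examples with finite energy} Our first result shows that some condition on the tail is necessary, even when $R=0$.

\begin{theorem}\label{main1}
Let $3<p<5$ and $\zeta=-1$. There is a nonzero radial function $u_1\in L^2(\Rm^3)$ with
\[
 0\leq u_1(x)\lesssim|x|^{-1}(1+|x|)^{-\beta}
\]
such that the solution to (CP) with data $(0,u_1)$ is non-radiative. These data belong to $\dot B^{s_p}_{2,\infty}\times\dot B^{s_p-1}_{2,\infty}$, and hence to $\Hd^s$ for every $s\in(s_p,1]$.
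\end{theorem}

Since $s_p<1$, rescaling gives such solutions with any prescribed positive energy. No exterior energy lower bound can therefore hold for the defocusing equation in the energy space, even for small radial data.

\paragraph{The threshold for radial solutions} The next result contains \cite[Theorem 1.13]{shen}, where $\ell=0$.

\begin{theorem}\label{main2}
Let $3<p<5$ and $R>0$, and let $u$ be a radial $R$-weakly non-radiative solution to (CP).
\begin{itemize}
\item[(a)] If $\ell(u_0,u_1)<c_p$, then $u=U_C^\pm$ in $\Omega_R$ for some $C$, the sign being that of $\zeta$. In the defocusing case $|C|^{\frac{p-1}{p-3}}R_-<R$.
\item[(b)] There is $\eta=\eta(p)>0$ such that, if $\zeta=1$ and $\ell(u_0,u_1)<c_p+\eta$, then either $u=U_C^+$ for some $C$ or $u=\pm c_p|x|^{-\beta}$ in $\Omega_R$.
\end{itemize}
\end{theorem}

The solutions $\pm c_p|x|^{-\beta}$ have $\ell=c_p$. So the constant in (a) is optimal in the focusing case, and by (b) these are the only solutions at the threshold. Letting $R\to0$, we also see that a radial non-radiative focusing solution with $\ell<c_p+\eta$ is zero.

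\paragraph{Solutions without symmetry} Our last result removes the radial assumption from the defocusing case of \cite[Corollary 1.14]{shen}, and includes the energy critical exponent.

\begin{theorem}\label{main3}
Let $3<p\leq5$ and $\zeta=-1$. There is $\delta=\delta(p)>0$ such that every non-radiative solution to (CP) with $\Lambda(u_0,u_1)<\delta$ is identically zero. In particular, this holds for all data in $\Hd^1\cap\Hd^{s_p}$.
\end{theorem}

By Theorem \ref{main1}, when $p<5$ the condition $\Lambda<\delta$ cannot be relaxed to $\Lambda<\infty$. For data in $\Hd^1\cap(\dot B^{s_p}_{2,j}\times\dot B^{s_p-1}_{2,j})$, the vanishing result thus holds if and only if $j<\infty$. When $p=5$ we have $\Lambda=0$ on all of $\Hd^1$, and we obtain an unconditional statement.

\begin{corollary}
The only non-radiative finite-energy solution to $\partial_t^2u-\Delta u=-u^5$ in $\Rm^3\times\Rm$ is $u=0$.
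\end{corollary}

Theorem \ref{main3} comes from pairing the equation with $(S+1)u$, where $S=t\partial_t+x\cdot\nabla$. As in \cite{as}, the nonlinearity has a favourable sign under dilations because $p$ exceeds the conformal exponent $3$. The difficulty is that this pairing has no meaning for general finite-energy solutions. We show that the absence of radiation forces both $u$ and $Su$ into a Strichartz space of regularity just above $1/2$, which is enough to justify it.

\begin{remark}
We do not determine the optimal constant in Theorem \ref{main2}(a) for the defocusing equation. For the focusing equation with $p<5$, we do not know whether every radial weakly non-radiative solution is stationary, nor whether Theorem \ref{main3} has an analogue.
\end{remark}

\section{Preliminary Results}

\subsection{Radial solutions}

In this subsection $3<p<5$ and $R>0$.

\begin{lemma}\label{tails}
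Radial data in $\Hd^1$ satisfy $\ell(u_0,u_1)\lesssim_p\Lambda(u_0,u_1)$.
\end{lemma}
\begin{proof}
For $1/2<s\leq1$, radial data and $r\geq R$ we have
\[
 r|u_0(r)|+\left|\int_R^r\rho\,u_1\,d\rho\right|\lesssim_s r^{s-1/2}\|(u_0,u_1)\|_{\Hd^s}.
\]
For the first term this is the radial Sobolev inequality. For the second it follows by duality and scaling from $|x|^{-1}1_{|x|<1}\in\dot H^{1-s}$. Apply this to $P_N(u_0,u_1)$, with $s=1$ if $N\leq1/r$ and with a fixed $s\in(1/2,s_p)$ otherwise. Given $\eps>0$ and a small enough $N_0$, the frequencies $N\leq N_0$ contribute at most $C(\Lambda+\eps)r^{1-\beta}$. The remaining ones contribute $O(r^{s-1/2})=o(r^{1-\beta})$.
\end{proof}

Let $u$ be a radial $R$-weakly non-radiative solution. The function $w=ru$ is continuous and solves
\begin{equation}\label{oned}
 w_{tt}-w_{rr}=\zeta r^{1-p}|w|^{p-1}w,\qquad r>|t|+R.
\end{equation}
Since $\int_{|t|+R}^\infty w_r^2\,dr\leq\frac1{4\pi}\int_{|x|>|t|+R}|\nabla u|^2dx$ is bounded in $t$, we have
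\begin{equation}\label{holder}
 |w(r,t)-w(r',t)|\leq C(u)|r-r'|^{1/2},\qquad r,r'>|t|+R.
\end{equation}
We put
\[
 \kappa(u)=\limsup_{r\to\infty}\ \sup_{|t|<r-R}r^\beta|u(r,t)|.
\]
The following facts are taken from \cite{shen}. Part (i) is Lemma 4.2 there together with its time reversal, part (ii) is Lemma 4.5, and part (iii) is Propositions 4.4 and 4.6 as combined in Section 4.3.

\begin{proposition}[Shen]\label{quoted}
Let $u$ be a radial $R$-weakly non-radiative solution to (CP).
\begin{itemize}
\item[(i)] If $\kappa(u)<\infty$, then
\begin{equation}\label{char}
 (w_r\pm w_t)(r,t)=\zeta\int_r^\infty\rho^{1-p}\big(|w|^{p-1}w\big)\big(\rho,t\mp(\rho-r)\big)\,d\rho.
\end{equation}
\item[(ii)] If $u$ agrees with another such solution in $\Omega_{R'}$ for some $R'>R$, then the two agree in $\Omega_R$.
\item[(iii)] If $\kappa(u)=0$, then the conclusion of Theorem \ref{main2}(a) holds.
\end{itemize}
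\end{proposition}

The right hand side of \eqref{char} is continuous, so $w$ is $C^1$ when $\kappa(u)<\infty$.

A function $w=r^{1-\beta}f(t/r)$ solves the equation in \eqref{oned} for $r>|t|$ exactly when
\begin{equation}\label{ode}
 \big((1-y^2)^\beta f'\big)'=(1-y^2)^{\beta-1}\big(\zeta|f|^{p-1}f-\gamma f\big),\qquad -1<y<1;
\end{equation}
see \cite[Section 3]{shen}. The solutions we need are provided by the next lemma, which is proved in the appendix.

\begin{lemma}\label{profiles}
\begin{itemize}
\item[(a)] If $\zeta=-1$, then \eqref{ode} has an odd solution $f_*\in C^2(-1,1)\cap C^1[-1,1]$ with $f_*'>0$ on $[-1,1]$.
\item[(b)] If $\zeta=1$ and $A$ is close to $c_p$, then the solution $f_A$ with $f_A(0)=A$ and $f_A'(0)=0$ exists on $(-1,1)$, and $\sup|f_A-c_p|\lesssim_p|A-c_p|$.
\end{itemize}
\end{lemma}

\subsection{The non-radiative solution operator}

We call $(q,m)$ \emph{admissible} if $2<q\leq\infty$, $2\leq m<\infty$ and $1/q+1/m\leq1/2$. We call it \emph{strictly admissible} if moreover $q<\infty$ and $1/q+1/m<1/2$. Its \emph{level} is $3/2-1/q-3/m$. In $L^qL^m$ the first exponent refers to time. Let
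\[
 \mathbf RF(t)=\int_{-\infty}^t\frac{\sin((t-\tau)\sqrt{-\Delta})}{\sqrt{-\Delta}}F(\tau)\,d\tau,
\]
and let $\mathbf EF$ be the free wave given by the same integral over $\Rm$. We identify a free wave with its data. If $(q,m)$ and $(\tilde q,\tilde m)$ are admissible of levels $s$ and $1-s$, the Strichartz estimates \cite{gv} give
\begin{equation}\label{strichartz}
\begin{aligned}
 \|\mathbf S_L(v_0,v_1)\|_{L^qL^m}&\lesssim\|(v_0,v_1)\|_{\Hd^s},\\
 \|\D F\|_{L^qL^m}+\|\mathbf RF\|_{L^qL^m}+\|\mathbf EF\|_{\Hd^s}&\lesssim\|F\|_{L^{\tilde q'}L^{\tilde m'}}.
\end{aligned}
\end{equation}

We also use radiation fields, in the following form (see \cite{fried,lsw}). The formula
\begin{equation}\label{profile}
 v(x,t)=\frac1{2\pi}\int_{\Sm^2}g(t-x\cdot\omega,\omega)\,d\omega
\end{equation}
defines a bijection from profiles $g(\sigma,\omega)\in L^2(\Rm\times\Sm^2)$ to finite-energy free waves, with $\|v\|_{\Hd^1}^2=2\|g\|_{L^2}^2$ and
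\begin{equation}\label{extenergy}
 \lim_{t\to\pm\infty}\int_{|x|>|t|}|\nabla_{x,t}v|^2dx=2\iint_{\pm\sigma<0}g^2\,d\sigma\,d\omega.
\end{equation}
Let $\Pi$ be the operator on free waves which multiplies the profile by $1_{\sigma<0}$, and define
\[
 \K=\mathbf R-\Pi\mathbf E.
\]
At the energy level this is the operator constructed by C\^ote and Laurent \cite{cl}. We need it at lower regularity.

\begin{lemma}\label{K}
\begin{itemize}
\item[(a)] For $F\in L^1L^2$, the function $\K F$ is the only finite-energy solution to $(\partial_t^2-\Delta)v=F$ whose energy in $\{|x|>|t|\}$ tends to zero as $t\to\pm\infty$. Hence $\K(\lambda^2F(\lambda\,\cdot))=(\K F)(\lambda\,\cdot)$ for $\lambda>0$.
\item[(b)] If $1/2<s\leq1$, then $\K$ is bounded from $L^{\tilde q'}L^{\tilde m'}$ to $L^qL^m$ for the exponents in \eqref{strichartz}.
\end{itemize}
\end{lemma}
\begin{proof}
In the energy norm, $\K F$ is asymptotic to $(1-\Pi)\mathbf EF$ as $t\to+\infty$ and to $-\Pi\mathbf EF$ as $t\to-\infty$. By \eqref{extenergy} both exterior limits vanish. The same formula shows that a free wave with this property is zero, which proves (a).

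In \eqref{profile}, $\sqrt{-\Delta}$ acts on $g$ as $|\partial_\sigma|$. So $\Hd^s$ corresponds to $L^2(\Sm^2;\dot H^{s-1}(\Rm))$. Multiplication by $1_{\sigma<0}$ is bounded on $\dot H^\alpha(\Rm)$ for $|\alpha|<1/2$. Thus $\Pi$ is bounded on $\Hd^s$, and (b) follows from \eqref{strichartz}.
\end{proof}

We denote Lorentz spaces in time by $L^{q,j}$. Suppose that both pairs in \eqref{strichartz} are strictly admissible. We can then vary $s$ slightly while keeping $m$ and $\tilde m$ fixed. Real interpolation \cite{bl} gives, for $1\leq j\leq\infty$,
\begin{equation}\label{lorentz}
\begin{aligned}
 \|\mathbf S_L(v_0,v_1)\|_{L^{q,\infty}L^m}&\lesssim\|(v_0,v_1)\|_{\dot B^s_{2,\infty}\times\dot B^{s-1}_{2,\infty}},\\
 \|\D F\|_{L^{q,j}L^m}&\lesssim\|F\|_{L^{\tilde q',j}L^{\tilde m'}}.
\end{aligned}
\end{equation}
The second estimate also holds for $\K$ if $s>1/2$. We use $\K$ only with $j<\infty$, where its various extensions agree by density of $C_0^\infty$.

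Let $d>0$ be a small parameter, to be fixed in Section \ref{sec:nonradial}. For $3d<s<1-3d$ define
\begin{align*}
 Y_s&=L^{q_s}L^{m_s},&\Big(\frac1{q_s},\frac1{m_s}\Big)&=\Big(\frac{s-3d}2,\frac{1-s+d}2\Big),\\
 Z&=L^{q_Z,\infty}L^{m_Z},&\Big(\frac1{q_Z},\frac1{m_Z}\Big)&=\Big(\frac12+3d,\frac12-d\Big).
\end{align*}
The pair $(q_s,m_s)$ is strictly admissible of level $s$. In particular, if $s>1/2$, then $\K$ maps the dual space $Y_{1-s}'$ to $Y_s$. Moreover
\[
 \frac1{q_Z}+\frac1{q_s}=\frac1{q_{1-s}'},\qquad\frac1{m_Z}+\frac1{m_s}=\frac1{m_{1-s}'}.
\]
H\"older's inequality in Lorentz spaces and \eqref{lorentz} with $j=q_s$ therefore give
\begin{equation}\label{potential}
\begin{aligned}
 \|\D(Vv)\|_{Y_s}&\lesssim\|V\|_Z\|v\|_{Y_s},\\
 \|\K(Vv)\|_{Y_s}&\lesssim\|V\|_Z\|v\|_{Y_s}\qquad\hbox{if }s>1/2.
\end{aligned}
\end{equation}

\section{Examples of non-radiative solutions with finite energy}

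In this section we prove Theorem \ref{main1}. We look for a solution that is odd in time. For such solutions the non-radiative condition becomes an order-preserving integral equation, and a self-similar solution serves as a barrier.

\paragraph{Reduction to an integral equation} We use the coordinates $a=r-t$ and $b=r+t$ on $D=\{0\leq a\leq b,\ b>0\}$. For $w\geq0$ and $\zeta=-1$, equation \eqref{oned} reads $w_{ab}=\mathcal Nw$, where
\[
 \mathcal Nw(a,b)=\frac14\Big(\frac{a+b}2\Big)^{1-p}w(a,b)^p.
\]
Define the order-preserving operator
\[
 \T w(a,b)=\int_a^b\int_b^\infty\mathcal Nw(a',b')\,db'\,da'.
\]
Let $w_*=r^{1-\beta}f_*(t/r)$, with $f_*$ from Lemma \ref{profiles}. Then $w_*\simeq(b-a)b^{-\beta}$ and $|\partial_aw_*|\lesssim b^{-\beta}$. Integrating the equation first from $b=\infty$ and then from $a=b$, we get $w_*=\T w_*$.

For $0\leq w\leq w_*$ put
\[
 H_w(b)=\frac1b\sup_{0\leq a\leq b}w(a,b),\qquad I_w(b)=\int_b^\infty b'H_w(b')^p\,db'.
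\]
Since $p\beta=\beta+2$, both functions are $O(b^{-\beta})$, and $b^\beta I_{w_*}(b)$ is a constant $J_*>0$. We also have
\begin{equation}\label{Tbound}
 \mathcal Nw(a,b)\leq4bH_w(b)^p\lesssim b^{-1-\beta},\qquad\T w(a,b)\leq4(b-a)I_w(b).
\end{equation}
In particular the functions $\T w$ are uniformly Lipschitz on compact subsets of $D$.

\paragraph{Approximate solutions} Let $0<\theta<1$. Starting from $\theta w_*$, repeatedly replace $w$ by $\T w$ on $\{b<1\}$ and leave it unchanged on $\{b\geq1\}$. Since $\T(\theta w_*)=\theta^pw_*$, the iterates decrease. Their limit $w_\theta$ satisfies
\[
 0\leq w_\theta\leq\theta w_*,\qquad w_\theta=\T w_\theta\ \hbox{ for }b<1,\qquad w_\theta=\theta w_*\ \hbox{ for }b\geq1.
\]

\begin{lemma}\label{limits}
For fixed $\theta$ we have $b^\beta I_{w_\theta}(b)\to0$ as $b\to0$. For fixed $b$ we have $b^\beta I_{w_\theta}(b)\to J_*$ as $\theta\to1$.
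\end{lemma}
\begin{proof}
Let $M=\limsup_{b\to0}\sup_{a<b}w_\theta/w_*$, so that $M\leq\theta$. Given $\eps>0$, choose $b_0<1$ such that $w_\theta\leq(M+\eps)w_*$ for $b<b_0$. Splitting the integral $\T w_\theta$ at $b'=b_0$ gives
\[
 w_\theta\leq(M+\eps)^pw_*+C(b-a)b_0^{-\beta},\qquad b<b_0.
\]
Divide by $w_*$, and let $b\to0$ and then $\eps\to0$. We get $M\leq M^p$, so $M=0$. Hence $b^\beta H_{w_\theta}(b)\to0$, and the first claim follows.

Next let $e(b)=\sup_{a<b}(1-w_\theta/w_*)$. We have $w_*^p-w_\theta^p\leq p\,e(b)w_*^p$. For $b<1$ this gives
\[
 e(b)\lesssim b^\beta\int_b^\infty\frac{e(b')}{b'^{1+\beta}}\,db'\lesssim(1-\theta)+\int_b^1\frac{e(b')}{b'}\,db'.
\]
By Gronwall's inequality $e(b)\leq C(1-\theta)b^{-C}$ for $b<1$. This proves the second claim.
\end{proof}

\paragraph{Passage to the limit} Fix $\eps_0\in(0,J_*)$ with $\eps_0^{1-p}>(p-1)4^p$. By Lemma \ref{limits} and the intermediate value theorem, for each $n$ there are $\theta_n\in(0,1)$ and $\lambda_n\in(0,1/n)$ with $\lambda_n^\beta I_{w_{\theta_n}}(\lambda_n)=\eps_0$. The rescaled functions
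\[
 w_n(a,b)=\lambda_n^{\beta-1}w_{\theta_n}(\lambda_na,\lambda_nb)
\]
satisfy $0\leq w_n\leq w_*$ and $I_{w_n}(1)=\eps_0$, and $w_n=\T w_n$ for $b<n$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on compact subsets of $D$ to a function $w$. Dominated convergence gives
\[
 0\leq w\leq w_*,\qquad w=\T w\ \hbox{ on }D,\qquad I_w(1)=\eps_0.
\]
In particular $w\not\equiv0$.

\paragraph{Behaviour at the origin} By \eqref{Tbound} we have $H_w\leq4I_w$, and thus $-I_w'\leq4^pbI_w^p$. For $b\leq1$ this yields
\[
 I_w(b)^{1-p}\geq\eps_0^{1-p}-\tfrac12(p-1)4^p\geq\tfrac12\eps_0^{1-p}.
\]
So $I_w$ is bounded near $0$, and $H_w+I_w\lesssim(1+b)^{-\beta}$. Differentiating $w=\T w$, we obtain
\[
 w_a=-\int_b^\infty\mathcal Nw(a,b')\,db',\qquad w_b=\int_b^\infty\mathcal Nw(b,b')\,db'-\int_a^b\mathcal Nw(a',b)\,da'.
\]
Therefore $w$ is $C^1$, it solves $w_{ab}=\mathcal Nw$, and
\[
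 |w_a|+|w_b|\lesssim I_w+b^2H_w^p\lesssim(1+b)^{-\beta}.
\]

\paragraph{Proof of Theorem \ref{main1}} Extend $w$ as an odd function of $t$, and set $u=w/r$. In $\Omega_0$ we have
\[
 |u|\lesssim(1+r)^{-\beta},\qquad|\nabla_{x,t}u|\lesssim r^{-1}(1+r)^{-\beta}.
\]
The data of $u$ are $(0,u_1)$ with $0\leq u_1\lesssim r^{-1}(1+r)^{-\beta}$. Since $\beta>1/2$, we have $u_1\in L^2$ and $\chi_0u\in L^\infty L^{2p}$. After multiplication by $r$, both sides of \eqref{duhamel} are given by the same d'Alembert formula. So $u$ is an exterior solution in $\Omega_0$, and $u_1\neq0$ by uniqueness. It is non-radiative because
\[
 \int_{|x|>|t|}|\nabla_{x,t}u|^2dx\lesssim(1+|t|)^{1-2\beta}.
\]
Finally, Bernstein's inequality gives
\[
 \|P_Nu_1\|_{L^2}\lesssim\|u_1\|_{L^2(|x|>1/N)}+N^{3/2}\|u_1\|_{L^1(|x|<1/N)}\lesssim N^{1-s_p}.
\]
Hence $u_1\in\dot B^{s_p-1}_{2,\infty}$. \qed

\section{Radial weakly non-radiative solutions}

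In this section $3<p<5$, $R>0$, $u$ is a radial $R$-weakly non-radiative solution, and $w=ru$.

\subsection{Asymptotic size of the solution}

We first transfer the bound on the data to the solution.

\begin{lemma}\label{comparison}
Let $A>\ell=\ell(u_0,u_1)$, and suppose that the focusing profile $f_A$ is positive and bounded on $(-1,1)$. Then, for either sign of $\zeta$,
\[
 \kappa(u)\leq\sup f_A-2^{-\beta}(A-\ell).
\]
\end{lemma}
\begin{proof}
By time reversal it is enough to consider $t\geq0$. Let $\varphi_\pm(r)=ru_0(r)\pm\int_R^r\rho u_1\,d\rho$, and let $\Gamma(r,t)$ be the backward characteristic triangle with vertex $(r,t)$. D'Alembert's formula reads
\[
 w(r,t)=\frac{\varphi_+(r+t)+\varphi_-(r-t)}2+\frac\zeta2\iint_{\Gamma(r,t)}\rho^{1-p}|w|^{p-1}w.
\]
In the same way $W=r^{1-\beta}f_A(t/r)$ satisfies
\[
 W=W_L+\frac12\iint_{\Gamma(r,t)}\rho^{1-p}W^p,\qquad W_L=\frac A2\big[(r+t)^{1-\beta}+(r-t)^{1-\beta}\big].
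\]
Fix $\theta\in(\ell/A,1)$, and choose $R_1>R$ such that $|\varphi_\pm(r)|\leq\theta Ar^{1-\beta}$ for $r\geq R_1$. If $r\geq t+R_1$ and $|w|\leq W$ in the interior of $\Gamma(r,t)$, then
\begin{equation}\label{improve}
 |w(r,t)|\leq W(r,t)-(1-\theta)W_L(r,t)<W(r,t).
\end{equation}
It follows that a compact backward triangle in $\{r\geq t+R_1\}$ has no earliest point at which $|w|\geq W$. So \eqref{improve} holds throughout this region.

Now $W_L\geq2^{-\beta}Ar^{1-\beta}$, and the strip $t+R<r<t+R_1$ is controlled by \eqref{holder}. Thus $\kappa(u)\leq\sup f_A-2^{-\beta}(1-\theta)A$. Let $\theta\to\ell/A$.
\end{proof}

\begin{lemma}\label{gap}
Either $\kappa(u)=0$ or $\kappa(u)\geq c_p$.
\end{lemma}
\begin{proof}
Suppose $\kappa(u)<K<\infty$, and choose $R_1>R$ such that $|w|\leq Kr^{1-\beta}$ in $\Omega_R\cap\{r\geq R_1\}$. In this set \eqref{char} gives
\begin{equation}\label{derivative}
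 |w_r|+|w_t|=\max_\pm|w_r\pm w_t|\leq\frac{K^p}\beta\,r^{-\beta}.
\end{equation}
Integrate along the segment from $(r,t)$ towards $(R,0)$, stopping at radius $R_1$. This gives $|w(r,t)|\leq KR_1^{1-\beta}+\gamma^{-1}K^pr^{1-\beta}$. Letting $K\to\kappa(u)$, we get $\gamma\kappa(u)\leq\kappa(u)^p$. Since $\gamma=c_p^{p-1}$, the lemma follows.
\end{proof}

\subsection{Coincidence with stationary solutions}

To reach the threshold we compare the solution with its time translates.

\begin{proposition}\label{stationary}
Let $\zeta=1$ and $\nu=\beta+1/2$. If $p\,\kappa(u)^{p-1}<\nu^2+1/4$, then $u=U_C^+$ for some $C$ or $u=\pm c_p|x|^{-\beta}$ in $\Omega_R$.
\end{proposition}
\begin{proof}
Choose $K>\kappa(u)$ with $pK^{p-1}<\nu^2+1/4$, and choose $R_1$ as in the previous proof. Let $0<h<1$. In $\Omega_{R_1+1}$ the difference $v(r,t)=w(r,t+h)-w(r,t)$ solves
\[
 v_{rr}-v_{tt}+r^{-2}Vv=0,\qquad0\leq V\leq pK^{p-1}.
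\]
By \eqref{derivative} we have $|v|\lesssim r^{-\beta}$. Subtracting the identities \eqref{char} at times $t+h$ and $t$ then gives $|v_r\pm v_t|\lesssim r^{-1-\beta}$.

Put $z=r^{-1/2}v$ and $z_\pm=z_r\pm z_t$. The following suprema over $\Omega_{R_1+1}$ are finite:
\[
 M_0=\sup r^\nu|z|,\qquad M_1=\max_\pm\sup r^{\nu+1}|z_\pm|,\qquad B=\sup\Big|V-\frac14\Big|.
\]
Moreover $B<\nu^2$. The equation for $v$ becomes
\[
 (\partial_r\mp\partial_t)\big(r^{1/2}z_\pm\big)=-\frac12r^{-1/2}z_\mp-\Big(V-\frac14\Big)r^{-3/2}z.
\]
Integrate along the characteristics out to $r=\infty$; they stay in $\Omega_{R_1+1}$. We find $(\nu+\frac12)M_1\leq\frac12M_1+BM_0$. Integrating $z_r$ from $r=\infty$ gives $\nu M_0\leq M_1$. Hence $\nu^2M_0\leq BM_0$, and so $v=0$.

Thus $u=r^{-\beta}g(\ln r)$ in $\Omega_{R_1+1}$, where
\[
 g''-(2\beta-1)g'-\gamma g+|g|^{p-1}g=0.
\]
The pair $(g,g')$ is bounded, by \eqref{derivative}. The energy $\frac12g'^2-\frac\gamma2g^2+\frac1{p+1}|g|^{p+1}$ has derivative $(2\beta-1)g'^2\geq0$. By LaSalle's principle, $(g,g')$ converges to $(0,0)$ or to $(\pm c_p,0)$.

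In the first case \eqref{holder} gives $\kappa(u)=0$, and Proposition \ref{quoted}(iii) applies. In the second case the energy is nondecreasing and tends to its global minimum, so $g\equiv\pm c_p$. Proposition \ref{quoted}(ii) then extends the identity $u=\pm c_pr^{-\beta}$ to $\Omega_R$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

Suppose $\ell<c_p$. Lemma \ref{comparison} with $A=c_p$ and $f_A\equiv c_p$ gives $\kappa(u)<c_p$. So $\kappa(u)=0$ by Lemma \ref{gap}, and Proposition \ref{quoted}(iii) proves (a).

For (b), note that $3<p<5$ implies
\[
 p\,c_p^{p-1}=\frac{2p(p-3)}{(p-1)^2}<\frac54<\nu^2+\frac14.
\]
By Lemma \ref{profiles}(b) we can choose $\eta>0$ such that $f_{c_p+\eta}$ is positive and $p(\sup f_{c_p+\eta})^{p-1}<\nu^2+1/4$. Lemma \ref{comparison} with $A=c_p+\eta$ and Proposition \ref{stationary} complete the proof. \qed

\section{Non-radiative solutions without symmetry}\label{sec:nonradial}

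In this section we prove Theorem \ref{main3}. We write $\langle\cdot,\cdot\rangle$ for the space-time integral pairing, and put
\[
 s_0=\frac12+d,\qquad s_1=1-4d.
\]

\paragraph{Choice of parameters} We represent $L^qL^m$ by the point $(1/q,1/m)$. The admissible pairs of level $1$ fill the segment from $(0,\frac16)$ to $(\frac12,0)$, with the last point excluded. Let $\Delta(P)$ be the open triangle with this base and with vertex $P$. If a function lies in the space $P$ and in all admissible spaces of level $1$, then by H\"older's inequality it lies in every space of $\Delta(P)$. We have
\begin{align}
 \big(\tfrac3{4p},\tfrac3{4p}\big),\ \big(\tfrac1{p+1},\tfrac1{p+1}\big)&\in\Delta\big(\tfrac14,\tfrac14\big),&&3<p\leq5;\label{tri1}\\
 \big(\tfrac1{2p-2},\tfrac1{2p-2}\big),\ \big(\tfrac1p,\tfrac1{2p}\big)&\in\Delta\big(\tfrac1{p+1},\tfrac1{p+1}\big),&&3<p<5.\label{tri2}
\end{align}
For the diagonal points this holds because $(\frac18,\frac18)$ lies on the base. The point $(\frac1p,\frac1{2p})$ lies strictly between the vertex and the base point $(\frac2{3p-5},\frac{p-3}{2(3p-5)})$.

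As $d\to0$, the points representing our spaces converge as follows:
\[
 Y_{s_0}\to(\tfrac14,\tfrac14),\qquad Y_{s_0}',\,Y_{1-s_0}'\to(\tfrac34,\tfrac34),\qquad Y_{1-s_1}'\to(1,\tfrac12),\qquad Z\to(\tfrac12,\tfrac12).
\]
Below we impose finitely many smallness conditions on $d$, each depending only on $p$. We fix such a $d$ first, and then take $\delta=\delta(p)$ small.

\subsection{A positivity property}

\begin{proposition}\label{positive}
Let $F\in Y_{s_0}'\cap Y_{1-s_0}'$, and suppose that $S\K F\in Y_{s_0}$. Then $\langle F,(S+1)\K F\rangle\geq0$.
\end{proposition}
\begin{proof}
First let $F\in C_0^\infty(\Rm^4)$, and put $\tilde F(\sigma,\omega)=\int F(x,\sigma+x\cdot\omega)\,dx$. For a free wave $v$ with profile $g$ we have $\langle F,v\rangle=\frac1{2\pi}\iint g\tilde F$. The $\Hd^1$ inner product of $\mathbf EF$ and $v$ equals $\langle F,v_t\rangle$. So the profile of $\mathbf EF$ is
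\[
 G=-\frac1{4\pi}\partial_\sigma\tilde F\in C_0^\infty(\Rm\times\Sm^2).
\]
By \eqref{profile}, the profile of $(S+1)v$ is $\partial_\sigma(\sigma g)$. If $g=G$ or $g=1_{\sigma<0}G$, then $\sigma g$ is Lipschitz, and an integration by parts gives
\begin{equation}\label{pairing}
 \langle F,(S+1)v\rangle=2\iint\sigma gG\,d\sigma\,d\omega.
\end{equation}

The transpose of $\mathbf R$ is the advanced operator $\mathbf R-\mathbf E$. Also $(S+1)\mathbf R=\mathbf R(S+3)$, and the transpose of $S+3$ is $-(S+1)$. Hence
\[
 \langle F,(S+1)\mathbf RF\rangle=-\langle F,(S+1)(\mathbf R-\mathbf E)F\rangle.
\]
By \eqref{pairing}, this means that $\langle F,(S+1)\mathbf RF\rangle=\iint\sigma G^2$. Applying \eqref{pairing} also to $v=\Pi\mathbf EF$, we arrive at
\begin{equation}\label{identity}
 \langle F,(S+1)\K F\rangle=\iint\sigma G^2-2\iint_{\sigma<0}\sigma G^2=\iint|\sigma|G^2\,d\sigma\,d\omega\geq0.
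\end{equation}

For general $F$ we average over dilations. Given $\phi\in C_0^\infty(\Rm)$, set
\[
 A_\phi v=\int\phi(\mu)e^\mu v(e^\mu\,\cdot)\,d\mu,\qquad B_\phi F=\int\phi(\mu)e^{3\mu}F(e^\mu\,\cdot)\,d\mu.
\]
These operators preserve $C_0^\infty$ and are bounded on all mixed Lebesgue spaces. They satisfy $\K B_\phi=A_\phi\K$ and $(S+1)A_\phi=A_\phi(S+1)=A_{-\phi'}$.

Take $F_k\in C_0^\infty$ converging to $F$ in $Y_{s_0}'\cap Y_{1-s_0}'$. Then $\K F_k\to\K F$ in $Y_{s_0}$. Applying \eqref{identity} to $B_\phi F_k$, we get
\[
 0\leq\langle B_\phi F_k,A_{-\phi'}\K F_k\rangle\longrightarrow\langle B_\phi F,A_\phi(S+1)\K F\rangle.
\]
Now let $\phi$ run through an approximate identity. Dilations are strongly continuous on $Y_{s_0}$ and $Y_{s_0}'$, so the result follows.
\end{proof}

\subsection{Asymptotic behaviour of non-radiative solutions}

From now on $u$ is as in Theorem \ref{main3}. We extend it to $\Rm^3\times\Rm$ by the right hand side of \eqref{duhamel}, and write
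\[
 W=\chi_0|u|^{p-1},\qquad F=-Wu.
\]

\begin{lemma}\label{apriori}
We have $F\in L^1L^2$ and $u=\K F$, so $u$ lies in all admissible spaces of level $1$. We can write $W=W_1+W_2$ with $W_1,W_2\geq0$, where $W_1$ is bounded with bounded support and $\|W_2\|_Z\lesssim_p\delta^{p-1}$. If $p<5$, then $u\in Y_{s_1}$. If $p=5$, we can also arrange that $\|W_2\|_{L^{5/4}L^{5/2}}\leq\delta^4$.
\end{lemma}
\begin{proof}
Once $F\in L^1L^2$ is known, $u=\K F$ follows from Lemma \ref{K}(a).

Let $p=5$. The solution in the whole space is global and belongs to $L^5L^{10}$ (see \cite{bg}), so $F\in L^1L^2$. The Strichartz estimates then give $W\in L^{q_Z}L^{m_Z}\cap L^{5/4}L^{5/2}$, and it suffices to truncate $W$.

Now let $p<5$. We treat a far region and a strip along the cone separately.

\emph{The far region.} We use a small data argument in Besov spaces, in the spirit of Planchon \cite{planchon}. Since $\Lambda<\infty$, the data lie in $\Hd^s$ for $s_p<s\leq1$. Let $\psi$ be a smooth function which vanishes for $|x|\leq1/2$ and equals $1$ for $|x|\geq1$. Put
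\[
 (v_0,v_1)=P_{\leq N}(u_0,u_1)+\psi(x/R_1)P_{>N}(u_0,u_1).
\]
For small $N$, the first term is $O(\delta)$ in $\dot B^{s_p}_{2,\infty}\times\dot B^{s_p-1}_{2,\infty}$. The cut-off is bounded on each of the spaces $\Hd^s$, $s_p\leq s\leq1$, and tends strongly to zero as $R_1\to\infty$; see \cite[Lemma 2.1]{shen}. So for large $R_1$ the pair $(v_0,v_1)$ is $O(\delta)$ in the Besov norm. It lies in $\Hd^s$ for $s_p<s\leq1$, and equals $(u_0,u_1)$ for $|x|>R_1$.

The pair $((p-1)q_Z,(p-1)m_Z)$ has level $s_p$, and is strictly admissible for small $d$. By \eqref{lorentz} with $j=\infty$ and H\"older's inequality, the map
\[
 v\mapsto\mathbf S_L(v_0,v_1)-\D(|v|^{p-1}v)
\]
is a contraction on a ball of radius $O(\delta)$ in
\[
 L^{(p-1)q_Z,\infty}L^{(p-1)m_Z}\cap L^{q_{s_p},\infty}L^{m_{s_p}}.
\]
On this ball $\||v|^{p-1}\|_Z\lesssim\delta^{p-1}$.

Let $s_2=\frac32-\frac5{2p}\in(s_p,1)$. For small $d$ we also have $s_1>s_p$. By \eqref{potential}, the Picard iterates are bounded in $Y_{s_1}\cap Y_{s_2}$. The pair $(p,2p)$ is strictly admissible of level $s_2$, and $q_{s_2}\leq p$ for small $d$. So \eqref{lorentz} with $j=q_{s_2}$ bounds the iterates in $L^pL^{2p}$ as well. By Fatou's lemma the fixed point $v$ lies in $Y_{s_1}\cap L^pL^{2p}$. Its nonlinearity is then in $L^1L^2$, so $v$ restricts to an exterior solution. By uniqueness $u=v$ in $\Omega_{R_1}$. Using \eqref{potential} once more, we conclude that
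\begin{equation}\label{far}
 \chi_{R_1}F\in L^1L^2,\qquad\|\chi_{R_1}W\|_Z\lesssim\delta^{p-1},\qquad\K(\chi_{R_1}F)\in Y_{s_1}.
\end{equation}

\emph{The strip $\Sigma=\Omega_0\setminus\Omega_{R_1}$.} Here we follow the energy flux argument of \cite{shen2}. Since $\frac32-\frac3{p+1}\in(s_p,1)$, Sobolev embedding gives $u_0\in L^{p+1}$. So in $\Omega_0$ the function $u$ agrees with a global solution to (CP) of finite conserved energy $E$. The energy flux through each cone $|x|=|t|+c$ is at most $E$ in each time direction. Integrating over $0<c<R_1$, we get
\[
 \iint_\Sigma|u|^{p+1}dx\,dt\leq2(p+1)R_1E.
\]
For $0<T<T'$ let $y(T')$ be the $L^pL^{2p}$ norm of $u$ on $\Sigma\cap\{T<t<T'\}$. We interpolate according to \eqref{tri2}, and estimate the norm of level $1$ by the Strichartz estimates from time $T$ and finite speed of propagation. For some $\theta\in(0,1)$ this gives
\[
 y\lesssim\|u\|_{L^{p+1}(\Sigma\cap\{t>T\})}^\theta\big(E^{1/2}+\|\chi_{R_1}F\|_{L^1L^2}+y^p\big)^{1-\theta}.
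\]
The first factor tends to zero as $T\to\infty$. For large $T$, a continuity argument therefore gives $y(T')\leq1$ for all $T'$. Negative times are handled in the same way, so $F\in L^1L^2$.

It follows that $1_\Sigma u$ lies in every space of $\Delta(\frac1{p+1},\frac1{p+1})$. By \eqref{tri2}, for small $d$ we have
\[
 1_\Sigma W\in L^{q_Z}L^{m_Z},\qquad1_\Sigma F\in Y_{1-s_1}'.
\]
Together with \eqref{far}, the second fact gives $u=\K F\in Y_{s_1}$. The first allows us to take for $W_1$ a truncation of $1_\Sigma W$.
\end{proof}

The equation $u=\K F$ does not involve the initial data. We can therefore use it at levels where nothing was assumed about the data.

\begin{lemma}\label{gain}
Both $u$ and $Su$ belong to $Y_{s_0}$.
\end{lemma}
\begin{proof}
Let $Y_*=Y_{s_1}$ if $p<5$, and $Y_*=L^5L^{10}$ if $p=5$. Then $u\in Y_*$ and
\[
 u+\K(W_2u)=-\K(W_1u).
\]
The function $W_1u$ is in $L^\infty L^2$ and has bounded support. So the right hand side lies in $Y_*\cap Y_{s_0}$, by Lemma \ref{K}. For small $\delta$, the operator $v\mapsto\K(W_2v)$ has norm at most $1/2$ on both $Y_*$ and $Y_{s_0}$. This follows from \eqref{potential}, and from H\"older's inequality and Lemma \ref{K} in the case of $L^5L^{10}$. The Neumann series which represents $u$ in $Y_*$ thus also converges in $Y_{s_0}$. Hence $u\in Y_{s_0}$.

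For $0<\mu<1$ put $u_\mu=e^{\beta\mu}u(e^\mu\,\cdot)$ and $z_\mu=(u_\mu-u)/\mu\in Y_{s_0}$. Since $\Omega_0$ is invariant under dilations, $u_\mu=-\K(\chi_0|u_\mu|^{p-1}u_\mu)$. Therefore
\[
 z_\mu=-\K(V_\mu z_\mu),\qquad0\leq V_\mu\leq p\big(W+e^{2\mu}W(e^\mu\,\cdot)\big).
\]
The map $W\mapsto e^{2\mu}W(e^\mu\,\cdot)$ preserves the norm of $Z$. So $V_\mu$ is the sum of a function of size $O(\delta^{p-1})$ in $Z$ and a uniformly bounded function supported in a fixed bounded set $Q$. For small $\delta$, Lemma \ref{K} and \eqref{potential} give
\[
 \|z_\mu\|_{Y_{s_0}}\leq C(u)\|1_Qz_\mu\|_{L^\infty L^2}+\frac12\|z_\mu\|_{Y_{s_0}}.
\]
Now
\[
 z_\mu=\frac1\mu\int_0^\mu e^{\beta\tau}\big((S+\beta)u\big)(e^\tau\,\cdot)\,d\tau,
\]
and $(u,u_t)\in L^\infty\Hd^1$. So the first term on the right of the estimate is bounded uniformly in $\mu$, and $z_\mu$ is bounded in the reflexive space $Y_{s_0}$. As $\mu\to0$, it converges to $(S+\beta)u$ in the sense of distributions. Hence $Su\in Y_{s_0}$.
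\end{proof}

\subsection{Proof of Theorem \ref{main3}}

By Lemmas \ref{apriori} and \ref{gain}, $u$ lies in $Y_{s_0}$ and in all admissible spaces of level $1$. For small $d$, \eqref{tri1} then shows that
\[
 F\in Y_{s_0}'\cap Y_{1-s_0}',\qquad e:=\chi_0|u|^{p+1}\in L^1(\Rm^4).
\]
In particular Proposition \ref{positive} applies to $F$.

We have $|u|^{p+1}\in W^{1,1}_{loc}(\Rm^4)$, because $|u|^p\in L^1_{loc}L^2$ and $\nabla_{x,t}u\in L^\infty L^2$. The field $S$ is tangent to the cone $|x|=|t|$. So, in the sense of distributions,
\[
 Se=-(p+1)F\,Su\in L^1(\Rm^4).
\]
Test this against $\phi(\cdot/L)$, where $\phi\in C_0^\infty(\Rm^4)$ equals $1$ near the origin, and let $L\to\infty$. We get $\iint Se=-4\iint e$. Consequently
\[
 0\leq\langle F,(S+1)u\rangle=\Big(\frac4{p+1}-1\Big)\iint e=-\frac{p-3}{p+1}\iint_{\Omega_0}|u|^{p+1}dx\,dt.
\]
Since $p>3$, the solution vanishes in $\Omega_0$, and so do its initial data. \qed

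\section{Appendix: Ordinary Differential Equations}

We prove Lemma \ref{profiles}. Recall that $1/2<\beta<1$.

\paragraph{The defocusing profile} Let $\mathcal X$ be the Hilbert space of locally absolutely continuous functions on $[0,1)$ with $f(0)=0$ and
\[
 \|f\|_{\mathcal X}^2=\int_0^1(1-y^2)^\beta f'^2\,dy<\infty.
\]
Since $(1-y^2)^{-\beta}$ is integrable, $\mathcal X$ embeds compactly in $C[0,1]$. An integration by parts gives
\[
 0\leq\int_0^1(1-y^2)^\beta\Big(f'-\frac fy\Big)^2dy=\|f\|_{\mathcal X}^2-2\beta\int_0^1(1-y^2)^{\beta-1}f^2\,dy.
\]
As $\gamma<2\beta$, the quadratic form $\|f\|_{\mathcal X}^2-\gamma\int_0^1(1-y^2)^{\beta-1}f^2dy$ is coercive. It therefore attains a positive minimum on the set where $\int_0^1(1-y^2)^{\beta-1}|f|^{p+1}dy=1$, and the minimizer can be taken nonnegative. A suitable positive multiple $f_*$ of it satisfies
\[
 \int_0^1(1-y^2)^\beta f_*'\varphi'\,dy=\int_0^1(1-y^2)^{\beta-1}(\gamma f_*+f_*^p)\varphi\,dy,\qquad\varphi\in\mathcal X.
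\]
The test functions are unrestricted at $y=1$, so
\[
 (1-y^2)^\beta f_*'(y)=\int_y^1(1-\xi^2)^{\beta-1}\big(\gamma f_*+f_*^p\big)(\xi)\,d\xi.
\]
Thus $f_*$ solves \eqref{ode} with $\zeta=-1$ and is nondecreasing, so that $f_*(1)>0$. The same formula now shows that $f_*'>0$ on $[0,1)$ and that
\[
 \lim_{y\to1}f_*'(y)=\frac{\gamma f_*(1)+f_*(1)^p}{2\beta}>0.
\]
The odd extension of $f_*$ has the properties stated in (a).

\paragraph{The focusing profiles} Let $\zeta=1$. The solution $f_A$ is even, and the right hand side of \eqref{ode} vanishes at $f=c_p$. Put $M(y)=\max_{[0,y]}|f_A-c_p|$. The weight $(1-y^2)^{\beta-1}$ is integrable. As long as $M\leq1$, two integrations of \eqref{ode} therefore give
\[
 M(y)\leq|A-c_p|+C\int_0^y(1-\xi^2)^{-\beta}M(\xi)\,d\xi.
\]
Gronwall's inequality yields $M(y)\lesssim_p|A-c_p|$ uniformly in $y<1$. Part (b) follows by a continuity argument. \qed

\begin{thebibliography}{99}
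\bibitem{as} S. Alexakis and A. Shao, Global uniqueness theorems for linear and nonlinear waves, \emph{J. Funct. Anal.} 269 (2015); arXiv:1412.1537.
\bibitem{bg} H. Bahouri and P. G\'erard, High frequency approximation of solutions to critical nonlinear wave equations, \emph{Amer. J. Math.} 121 (1999), 131--175.
\bibitem{bsb} D. Baskin and A. S\'a Barreto, Radiation fields for semilinear wave equations, arXiv:1208.2743.
\bibitem{bl} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces: An Introduction}, Springer, 1976.
\bibitem{cdkm} C. Collot, T. Duyckaerts, C. Kenig and F. Merle, On classification of non-radiative solutions for various energy-critical wave equations, arXiv:2211.16085.
\bibitem{cl} R. C\^ote and C. Laurent, On the set of non radiative solutions for the energy critical wave equation, arXiv:2406.14932.
\bibitem{dkm} T. Duyckaerts, C. Kenig and F. Merle, Classification of radial solutions of the focusing, energy-critical wave equation, \emph{Camb. J. Math.} 1 (2013), 75--144.
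\bibitem{dkm2} T. Duyckaerts, C. Kenig and F. Merle, Decay estimates for nonradiative solutions of the energy-critical focusing wave equation, arXiv:1912.07655.
\bibitem{fried} F. G. Friedlander, Radiation fields and hyperbolic scattering theory, \emph{Math. Proc. Cambridge Philos. Soc.} 88 (1980), 483--515.
\bibitem{gv} J. Ginibre and G. Velo, Generalized Strichartz inequalities for the wave equation, \emph{J. Funct. Anal.} 133 (1995), 50--68.
\bibitem{lsw} L. Li, R. Shen and L. Wei, Explicit formula of radiation fields of free waves with applications on channel of energy, \emph{Anal. PDE} 17 (2024).
\bibitem{planchon} F. Planchon, Self-similar solutions and semi-linear wave equations in Besov spaces, \emph{J. Math. Pures Appl.} 79 (2000), 809--820.
\bibitem{shen} R. Shen, Weakly non-radiative radial solutions to 3D energy subcritical wave equations, arXiv:2005.11681.
\bibitem{shen2} R. Shen, Exterior scattering of non-radial solutions to energy subcritical wave equations, arXiv:2009.13991.
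\end{thebibliography}

\end{document}
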